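\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Contreras and Lamy that minimizers of
\[
\int_\Omega W(x,\nabla u)+\frac1{\e^2}f(u),
\]
with $W$ an arbitrary positive definite quadratic form, converge locally
uniformly away from the singular set of their manifold-valued limit, in the
interior and up to the boundary. One direct comparison with a linear system
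gives energy decay at every scale, above and below $\e$, and for both strong and
weak anchoring. There is no blow-up argument and no $L^p$ theory. In the interior
and for strong anchoring, the $L^\infty$ bound or growth conditions required in
the original theorem are no longer needed.
\end{abstract}

\title[Energy decay at all scales]{Energy decay at all scales for anisotropic
singular perturbations of manifold-valued maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a bounded smooth domain $\Omega\subset\R^n$, $n\geq3$, and the functionals
\[
E_\e(u;\Omega)=\int_\Omega W(x,\nabla u)+\frac1{\e^2}f(u),
\qquad
F_\e(u;\Omega)=E_\e(u;\Omega)+\int_{\partial\Omega}g(x,u),
\]
acting on maps $u\colon\Omega\to\R^k$. The elastic density $W$ is quadratic in
$\nabla u$, the smooth potential $f\geq0$ vanishes exactly on a smooth submanifold
$\N\subset\R^k$, and $g\geq0$ is continuous. One either minimizes $E_\e$ with
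$\N$-valued Dirichlet data (strong anchoring), or minimizes $F_\e$ freely (weak
anchoring). Minimizers are always understood to have finite energy. As $\e\to0$
they approach $\N$-valued maps which may have singularities, and the question is
whether the convergence is uniform away from these.

For $W=\abs{\nabla u}^2$ the positive answer rests on the monotonicity formula,
the maximum principle and a Bochner inequality \cite{ChenLin,MZ,NZ,CLR}. Contreras
and Lamy \cite{CL} found a proof for general $W$, where these tools are missing.
They treat two ranges of scales separately. Above $\e$ they argue by contradiction
and blow-up in the manner of \cite{HKL,Luckhaus}, using a boundary modification
lemma and auxiliary $\N$-valued minimizers. Below $\e$ they bootstrap $L^p$
estimates for the Euler--Lagrange system. Both steps are then adapted to each
boundary condition. The second step requires one of two extra hypotheses:
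\begin{itemize}
\item[(A3a)] the minimizers are uniformly bounded in $L^\infty$;
\item[(A3b)] $n=3$ and $\nabla f$ obeys two growth conditions at infinity, one of
which is $\abs{\nabla f(y)}\lesssim\abs y^{6/p}$ for some $p>3/2$.
\end{itemize}
Later work includes a blow-up proof for a nonlocal model \cite{CT}, results on a
modified Landau--de Gennes energy \cite{FH}, and Luckhaus-type constructions for
isotropic energies of logarithmic size \cite{CFW}. We know of no other proof of
the theorem of \cite{CL}.

\subsection*{Locally uniform convergence}

We keep only the two structural hypotheses of \cite{CL}. The first is that, for
some $\Lambda>\lambda>0$,
\begin{equation}\tag{A1}\label{A1}
\lambda\abs\xi^2\leq W(x,\xi)=a_{ij}^{\alpha\beta}(x)\xi_i^\alpha\xi_j^\beta
\leq\Lambda\abs\xi^2,\qquad \Vert a_{ij}^{\alpha\beta}\Vert_{C^1}\leq\Lambda .
\end{equation}
The second is
\begin{equation}\tag{A2}\label{A2}
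\nabla^2f(z)>0\ \text{ on }(T_z\N)^\perp\ \text{ for all }z\in\N,
\qquad\liminf_{\abs y\to\infty}f(y)>0 .
\end{equation}
Thus $\N$ is compact and $f\gtrsim\min\{1,\dist^2(\cdot,\N)\}$. Unless stated
otherwise, the constants in $\lesssim$, $O(\cdot)$ and $C$ depend only on
$n,k,\lambda,\Lambda$ and $f$. We set $M_0=1+\max_{z\in\N}\abs z$.

\begin{thm}\label{t:main}
Assume \eqref{A1}--\eqref{A2}. Let $\e_\ell\to0$, and let $u_\ell$ minimize
$E_{\e_\ell}(\cdot;\Omega)$ among maps with the same trace. Suppose that $u_\ell$
converges weakly in $H^1(\Omega)$ to an $\N$-valued map $u_\star$ which is
continuous on $\overline\Omega\setminus\mathcal S$, with $\mathcal S$ closed.
\begin{itemize}
\item[(i)] \emph{Interior.} The convergence is locally uniform in
$\Omega\setminus\mathcal S$.
\item[(ii)] \emph{Strong anchoring.} If all $u_\ell$ have the same Lipschitz trace
$u_b\colon\partial\Omega\to\N$, it is locally uniform in
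$\overline\Omega\setminus\mathcal S$.
\item[(iii)] \emph{Weak anchoring.} If $u_\ell$ minimizes $F_{\e_\ell}$, and either
\textup{(A3a)} holds or $g$ is bounded, it is locally uniform in
$\overline\Omega\setminus\mathcal S$.
\end{itemize}
\end{thm}

\begin{rem}
Theorem~\ref{t:main} contains \cite[Theorem~1.2]{CL} (we use the numbering of the
arXiv version), where the convergence is strong in $H^1$, the boundary data are
$C^2$, and (A3a) or (A3b) is assumed throughout. Under either of these hypotheses
$u_\star$ is automatically $\N$-valued. Indeed, take $z\in\N$ and
$\zeta\in C_c^\infty(\Omega;[0,1])$, compare $u_\ell$ with
$u_\ell+\zeta(z-u_\ell)$, and multiply by $\e_\ell^2$. In the limit,
$\int f(u_\star)\leq\int f(u_\star+\zeta(z-u_\star))$; under (A3b) one uses
$f(y)\lesssim1+\abs y^5$ and convergence in $L^5$. Letting $\zeta\uparrow1$ gives
$f(u_\star)=0$.
\end{rem}

The idea of the proof is to linearize near a point $z\in\N$ without discarding the
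potential. We compare $E_\e$ with the quadratic energy
$\int W(\nabla h)+\e^{-2}q(h)$, where $q=\frac12\nabla^2f(z)$. Because $q\geq0$,
its minimizers satisfy a decay estimate that does not depend on $\e$, so there is
no need to distinguish scales. Two truncated charts $L,R\colon\R^k\to\R^k$ carry
maps from one problem to the other and back, each increasing the energy density by
a factor at most $1+\eta$. Given a minimizer $u$, we take the solution $h$ of the
linear problem with boundary values $L(u)$, and use $R(h)$ as a competitor. Its
boundary values are wrong only where $u$ is far from $z$. We repair this by
composing with an explicit deformation of the \emph{domain}. No values are
interpolated, which is why the growth of $f$ plays no role.

Several ingredients are borrowed. Comparison with a constant coefficient system is
the classical method of Morrey and Campanato, used for minimizers in \cite{GG}.
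Gluing along the $1$-skeleton of a fine grid, with singularities of codimension
three, is Luckhaus' idea \cite{Luckhaus}, and is also used in \cite{CL}.
Retractions onto skeleta go back to \cite{FF}; see \cite{HangLin} for Sobolev maps.
Averaging a singular composition over translations is the opening technique of
Brezis and Li \cite{BL}; see also \cite{BPVS}. The overall route, through a small
energy H\"older estimate, is that of \cite{CL}. What we add is the single
comparison through $L$ and $R$, and a gluing lemma in which one formula replaces
the induction on skeleta. We use no result of these papers. Besides basic facts on
Sobolev spaces we need only Morrey's lemma \cite[Chapter~III]{Giaquinta}: if $G$ is
a unit ball or half-ball, $0<\alpha<1$, and
$\int_{G\cap B_r(x)}\abs{\nabla u}^2\leq Ar^{n-2+2\alpha}$ for all $x\in G$ and
$r\leq1$, then $\abs u_{C^\alpha(G)}^2\leq C(n,\alpha)A$.

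\subsection*{The Landau--de Gennes model}

The main example is the Landau--de Gennes energy of nematic liquid crystals, with
$n=3$, $k=5$ and $\N\simeq\mathbb{RP}^2$. Theorem~\ref{t:main} applies whenever its
three elastic constants make $W$ positive definite. As in
\cite[Theorem~1.2]{CL}, the existence of the limit $u_\star$ and its continuity off
$\mathcal S$ are hypotheses here, and we do not reprove them.

\medskip
Section~\ref{s:est} contains the decay lemma and the small energy estimate.
Theorem~\ref{t:main} is deduced in Section~\ref{s:conv}. The gluing lemma is proved
in Appendix~\ref{a:glue}. Appendix~\ref{a:bound} gives a local energy bound, which
is needed only because (i) does not assume one.

\section{Interior and boundary estimates}\label{s:est}

Let $\HH$ be either $\R^n$ or a half-space $\{x_n>-\tau\}$ with $\tau\geq0$. For
$A\subset\R^n$ we write $A^+=A\cap\HH$ and $A'=A\cap\partial\HH$. Flattening
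$\partial\Omega$ introduces a Jacobian, so from now on
\[
E_\e(u;A)=\int_AW(x,\nabla u)+\frac{J(x)}{\e^2}f(u),
\qquad\lambda\leq J\leq\Lambda,\quad\abs{\nabla J}\leq\Lambda ,
\]
with $W$ satisfying \eqref{A1}. We consider three kinds of minimizers
$u\in H^1(B_{2r_0}^+;\R^k)$, always with respect to perturbations that vanish
outside a compact subset of $B_{2r_0}$, and attach a number $\beta_0$ to each.
\begin{itemize}
\item[(I)] $\HH=\R^n$ and $u$ minimizes $E_\e$. Here $\beta_0=0$.
\item[(S)] $\HH=\{x_n>0\}$ and $u$ minimizes $E_\e$ subject to $u=u_b$ on
$B'_{2r_0}$, where $u_b$ is Lipschitz and $\N$-valued. Here
$\beta_0=r_0^2\norm{\nabla u_b}_\infty^2$.
\item[(W)] $\HH=\{x_n>0\}$ and $u$ minimizes $E_\e+\int_{B'_{2r_0}}g(x,u)$. Here
$\beta_0=r_0\sup g$, the supremum being over $x\in B'_{2r_0}$ and
$\abs y\leq\max\{\norm u_\infty,M_0\}$.
\end{itemize}

\begin{thm}\label{t:small}
Assume \eqref{A1}--\eqref{A2} and let $0<\alpha<1/2$. There is $\delta_0>0$ such
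that, for $0<\e\leq r_0\leq1$ and $u$ as in \textup{(I)}, \textup{(S)} or
\textup{(W)},
\[
\cE_0:=r_0^{2-n}E_\e(u;B_{2r_0}^+)+\beta_0\leq\delta_0^2
\quad\Longrightarrow\quad
r_0^{2\alpha}\abs u^2_{C^\alpha(B_{r_0}^+)}\lesssim\cE_0 .
\]
Both $\delta_0$ and the implicit constant depend only on
$n,k,\lambda,\Lambda,f$ and $\alpha$.
\end{thm}

\subsection{Energy decay at all scales}

We work on cubes $K_r=(-r,r)^n$, with frozen coefficients:
\[
E(v;A)=\int_AW(\nabla v)+\mu f(v).
\]
Here $\mu>0$ and $\HH$ are arbitrary, and no constant will depend on them. We
distinguish the \emph{free case}, which includes $\HH=\R^n$, from the
\emph{Dirichlet case}. In the latter a Lipschitz map $b\colon K_2\to\N$ is given.

A \emph{competitor} for $u\in H^1(K_2^+;\R^k)$ is a map $v\in H^1(K_2^+;\R^k)$
which equals $u$ outside $K_{3/2}$, satisfies
$\norm v_\infty\leq\max\{\norm u_\infty,M_0\}$ and, in the Dirichlet case, equals
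$b$ on $K_2'$. We call $u$ an \emph{$(\eta,\beta)$-minimizer}, where $\beta\geq0$,
if it has finite energy and
\begin{equation}\label{eq:almost}
E(u;K_2^+)\leq(1+\eta)E(v;K_2^+)+\beta\qquad\text{for every competitor }v .
\end{equation}
In the Dirichlet case we also require $u=b$ on $K_2'$ and
$\norm{\nabla b}_\infty^2\leq\beta$.

\begin{lem}\label{l:decay}
For every $\eta\in(0,1)$ there are $\sigma,\delta\in(0,1)$ with the following
property. Let $u$ be an $(\eta,\beta)$-minimizer and $z\in\N$. Suppose that
\begin{equation}\label{eq:close}
\int_{K_2^+\cap\{\abs{u-z}>\sigma\}}(1+\abs{\nabla u})\leq\delta ,
\end{equation}
and, in the Dirichlet case, that $\abs{b-z}\leq\sigma$. Then, with
$E_0=E(u;K_2^+)$ and a constant independent of $\eta$,
\begin{equation}\label{eq:decay}
E(u;K_r^+)\lesssim r^{n-1}\min\{E_0,1\}+\eta E_0+\beta
\qquad\text{for }0<r\leq\tfrac14 .
\end{equation}
\end{lem}

The proof uses three lemmas. Given $z\in\N$, set
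\[
q(y)=\tfrac12\nabla^2f(z)\,y\cdot y\geq0,\qquad
Q(h;A)=\int_AW(\nabla h)+\mu q(h).
\]
The first lemma lets us pass between $E$ and $Q$.

\begin{lem}\label{l:charts}
For every $\eta\in(0,1)$ there is $\sigma\in(0,1)$ such that for each $z\in\N$ there
are smooth Lipschitz maps $L,R\colon\R^k\to\R^k$ with $\abs L\leq1$,
$\abs{R}\leq M_0$, $R(L(y))=y$ for $\abs{y-z}\leq2\sigma$, and
\begin{equation}\label{eq:LR}
Q(L(v);A)\leq(1+\eta)E(v;A),\qquad E(R(v);A)\leq(1+\eta)Q(v;A)
\end{equation}
for all $H^1$ maps $v$ and measurable sets $A$.
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $T_z\N$. Near $z$, write $\N-z$ as the
graph of $\gamma\colon T_z\N\to(T_z\N)^\perp$. Then $\chi(y)=z+y+\gamma(\pi y)$ is a
diffeomorphism near $0$, with $\chi(0)=z$ and $\nabla\chi(0)=I$. Expand $f$ at the
point $\chi(\pi y)\in\N$, where $f$ and $\nabla f$ vanish. Since
$q(y)=q(y-\pi y)\gtrsim\abs{y-\pi y}^2$, we get
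\[
f(\chi(y))=q(y-\pi y)+O(\abs y\abs{y-\pi y}^2)=(1+O(\abs y))\,q(y).
\]
As $\N$ is compact, all this is uniform in $z$.

For small $t>0$, choose a logarithmic cut-off $\zeta\in C_c^\infty(B_t;[0,1])$,
equal to $1$ near $0$, with $\abs y\abs{\nabla\zeta(y)}\leq t$. Set
$T(y)=\zeta(y)y$ and
\[
R=\chi\circ T,\qquad
L=T\circ\chi^{-1}\ \text{ on }\chi(B_t),\qquad L=0\ \text{ elsewhere}.
\]
Then $R\circ L$ is the identity on a ball around $z$ whose radius is independent of
$z$. From $q\circ T\leq q$ we get $q\circ L\leq(1+Ct)f$ and $f\circ R\leq(1+Ct)q$.
At every point, $\nabla L$ and $\nabla R$ are of the form $sI+O(t)$ with
$s\in[0,1]$. Since $\sqrt W$ is a norm, they increase $W$ by a factor at most
$1+Ct$. It remains to take $t$ small.
\end{proof}

The second lemma is the linear estimate. Let $V=H_0^1(K_{1/2}^+;\R^k)$ in the
Dirichlet case. In the free case let $V$ consist of the restrictions to
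$K_{1/2}^+$ of maps in $H_0^1(K_{1/2};\R^k)$. Elements of $V$ are extended by zero
to $K_2^+$. They vanish on $\{x_n=1/2\}$, so Poincar\'e's inequality holds in $V$.
We write $Q(h)$ for $Q(h;K_{1/2}^+)$.

\begin{lem}\label{l:linear}
Let $h$ minimize $Q$ in $h+V$ and, in the Dirichlet case, vanish on $K_{1/2}'$. Then
\[
Q(h;K_r^+)\lesssim r^{n-1}\min\Big\{Q(h),\int_{K_{1/2}^+}\abs h^2\Big\}
\qquad\text{for }0<r\leq\tfrac14 .
\]
\end{lem}

\begin{proof}
Test the Euler--Lagrange equation with $\zeta^2h$, where $\zeta$ is a cut-off.
Since $q\geq0$, this gives Caccioppoli's inequality with a constant independent of
$\mu$:
\[
Q(h;K_s^+)\lesssim(t-s)^{-2}\int_{K_t^+}\abs h^2,\qquad0<s<t\leq\tfrac12 .
\]
In particular $m:=Q(h;K_{3/8}^+)$ is at most a constant times the minimum in the
statement. Difference quotients of $h$ in the variables $x'=(x_1,\dots,x_{n-1})$
satisfy the same equation and boundary condition in smaller cubes. Applying
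Caccioppoli's inequality repeatedly, we get $Q(\partial^\nu h;K_{1/4}^+)\lesssim m$
for all derivatives $\partial^\nu$ in $x'$ of order at most $n$.

Let $Z=(\nabla h,\sqrt\mu\,q^{1/2}h)$, where $q^{1/2}$ is the square root of the
matrix of $q$. Sobolev's embedding in $x'\in(-\frac14,\frac14)^{n-1}$, on each
horizontal slice of $K_{1/4}^+$, yields $\int\sup_{x'}\abs Z^2\,dx_n\lesssim m$.
Hence $Q(h;K_r^+)\lesssim\int_{K_r^+}\abs Z^2\lesssim r^{n-1}m$.
\end{proof}

The third lemma glues two maps which, outside $K_{1/2}$, differ only on a set of
small $W^{1,1}$-capacity. It is proved in Appendix~\ref{a:glue}.

\begin{lem}\label{l:glue}
For every $\eta\in(0,1)$ there is $\delta_1\in(0,1)$ with the following property.
Let $u,w\in H^1(K_2^+;\R^k)$ have finite energy, with $\abs w\leq M_0$, and let
$\beta\geq0$. In the Dirichlet case assume that $u=w=b$ on $K_2'$ and
$\norm{\nabla b}_\infty^2\leq\beta$. Suppose that
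\[
u=w\quad\text{a.e.\ in }\{\rho<1\}\setminus K_{1/2},
\quad\text{for some $\rho$ with }\norm\rho_{W^{1,1}(K_2^+)}\leq\delta_1 .
\]
Then there are a cube $D$ with $K_{1/2}\subset D\subset K_{3/2}$ and a competitor
$v$ for $u$ such that
\[
E(v;K_2^+)\leq E(w;D^+)+E(u;K_2^+\setminus D)
+C\eta\big(E(u;K_2^+)+E(w;K_2^+)+\beta\big).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:decay}]
Take $\sigma,L,R$ from Lemma~\ref{l:charts} and $\delta_1$ from
Lemma~\ref{l:glue}. Set $\delta=\sigma\delta_1$ and $\omega=\eta E_0+\beta$. Let
\[
U=L(u),\qquad h=\text{the minimizer of $Q$ in }U+V,\qquad w=R(h).
\]
Since $h=U$ outside $K_{1/2}$, and $h$ is $Q$-orthogonal to $V$,
\begin{equation}\label{eq:pyth}
Q(U;A)=Q(h;A)+Q(U-h)\qquad\text{whenever }K_{1/2}^+\subset A\subset K_2^+ .
\end{equation}
With \eqref{eq:LR} this gives $Q(h;K_2^+)\leq2E_0$ and $E(w;K_2^+)\leq4E_0$.

Outside $K_{1/2}$ we have $w=R(L(u))$, which equals $u$ wherever
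$\abs{u-z}\leq2\sigma$. In the Dirichlet case $w=R(L(b))=b$ on $K_2'$. By
\eqref{eq:close}, Lemma~\ref{l:glue} applies with
$\rho=\min\{1,(\abs{u-z}-\sigma)_+/\sigma\}$. Inserting its competitor in
\eqref{eq:almost}, and using \eqref{eq:LR} and \eqref{eq:pyth}, we find
\[
E(u;D^+)\leq E(w;D^+)+C\omega\leq Q(U;D^+)-Q(U-h)+C\omega .
\]
Also $Q(U;D^+\setminus K_r)\leq E(u;D^+\setminus K_r)+\eta E_0$ by \eqref{eq:LR}.
Therefore
\[
E(u;K_r^+)+Q(U-h)\leq Q(U;K_r^+)+C\omega\qquad\text{for }0<r\leq\tfrac14 .
\]
Letting $r\to0$ shows that $Q(U-h)\lesssim\omega$, and then
\begin{equation}\label{eq:compare}
E(u;K_r^+)\leq2Q(h;K_r^+)+C\omega .
\end{equation}

It remains to estimate $h$. In the free case, $Q(h)\leq2E_0$, while $\abs U\leq1$
and Poincar\'e's inequality for $U-h\in V$ give
$\int_{K_{1/2}^+}\abs h^2\lesssim1+\omega$. So \eqref{eq:decay} follows from
\eqref{eq:compare} and Lemma~\ref{l:linear}.

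In the Dirichlet case, let $h_1$ minimize $Q$ in $L(b)+V$. Since $f(b)=0$,
\[
Q(h_1)+Q(L(b)-h_1)=Q(L(b))\leq2E(b;K_{1/2}^+)\lesssim\beta .
\]
The map $h_0=h-h_1$ satisfies the hypotheses of Lemma~\ref{l:linear}. As before,
$Q(h_0)\lesssim E_0+\beta$ and $\int_{K_{1/2}^+}\abs{h_0}^2\lesssim1+\omega$. We
conclude in the same way, using $Q(h;K_r^+)\lesssim Q(h_0;K_r^+)+\beta$.
\end{proof}

\subsection{H\"older regularity}

Since Lemma~\ref{l:decay} allows any $\mu$ and any $\HH$, one iteration covers all
scales and all centres, on or off the boundary.

\begin{proof}[Proof of Theorem~\ref{t:small}]
\emph{Step 1: one step of decay.} This step uses neither $\e\leq r_0$ nor the
smallness of $\cE_0$. Given $\eta\in(0,1)$, there is $c=c(\eta)\in(0,1)$ such that,
for $x_0\in\overline{B_{r_0}^+}$ and $r\leq cr_0$, the cube $x_0+K_{2r}$ lies in
$B_{2r_0}$, and on it $W(x,\cdot)$ and $J(x)$ are within a factor $\sqrt{1+\eta}$
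of their values at $x_0$. Then
\begin{equation}\label{eq:rescale}
u_r:=u(x_0+r\,\cdot)\quad\text{is an }(\eta,\,C\beta_0r/r_0)\text{-minimizer}
\end{equation}
for $W=W(x_0,\cdot)$, $\mu=J(x_0)r^2/\e^2$ and the rescaled $\HH$. In case (S) we
are in the Dirichlet case, with $b(x)=u_b(x_0'+rx')$. In case (W) we are in the free
case: the surface energy of $u$ is nonnegative, and that of a competitor in the
cube is at most $Cr^{n-1}\beta_0/r_0$, which rescales to $C\beta_0r/r_0$.

For $\theta\in(0,1/8)$, take $\eta=\theta^{n-1}$ and set
\[
\cE(r)=r^{2-n}E_\e\big(u;(x_0+K_{2r})^+\big)+\theta^{1-n}\beta_0\,r/r_0 .
\]
Suppose that, for some $z\in\N$, the map $u_r$ satisfies \eqref{eq:close} and, in
case (S), $\abs{u_b-z}\leq\sigma$. Then \eqref{eq:decay} at radius $2\theta$ gives
$\cE(\theta r)\leq C\theta\,\cE(r)$, with $C$ independent of $\theta$. We fix
$\theta$ so small that $C\theta\leq\theta^{2\alpha}$. Thus
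\begin{equation}\label{eq:step}
\cE(\theta r)\leq\theta^{2\alpha}\cE(r).
\end{equation}
This also fixes $\eta,\sigma,\delta$ and $c$. From here on constants may depend on
$\alpha$.

\emph{Step 2: choice of $z$.} Let $\bar u$ be the mean of $u$ on $B_{2r_0}^+$. By
$\e\leq r_0$ and Poincar\'e's inequality,
$\fint_{B_{2r_0}^+}(f(u)+\abs{u-\bar u}^2)\lesssim\cE_0$. Evaluating at a point where
the integrand does not exceed its mean, we get $\dist^2(\bar u,\N)\lesssim\cE_0$ if
$\delta_0$ is small. So there is $z\in\N$ with
$\fint_{B_{2r_0}^+}\abs{u-z}^2\lesssim\cE_0$. In case (S), the trace inequality and
$r_0\norm{\nabla u_b}_\infty\leq\delta_0$ give $\abs{u_b-z}\leq C\delta_0$, which is
at most $\sigma$ for small $\delta_0$.

\emph{Step 3: iteration.} Let $s_j=\theta^jcr_0$, and let $z_j$ be the mean of $u$
on $(x_0+K_{2s_j})^+$. Then $\cE(s_0)+\abs{z_0-z}^2\lesssim\cE_0$. The sets $K_2^+$
are boxes with sides between $2$ and $4$, so Poincar\'e's inequality holds on them
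uniformly, and $\abs{z_{j+1}-z_j}\lesssim\cE(s_j)^{1/2}$.

Assume that $\cE(s_i)\leq\theta^{2\alpha i}\cE(s_0)$ for all $i\leq j$. Summing a
geometric series, $\abs{z_j-z}\lesssim\delta_0$, and hence
$\Vert u_{s_j}-z\Vert_{H^1(K_2^+)}\lesssim\delta_0$, with constants independent of
$j$. On $\{\abs{u_{s_j}-z}>\sigma\}$ we have
\[
1+\vert\nabla u_{s_j}\vert
\leq2\sigma^{-2}\vert u_{s_j}-z\vert^2+\vert\nabla u_{s_j}\vert^2 .
\]
So $u_{s_j}$ satisfies \eqref{eq:close} if $\delta_0$ is small, and \eqref{eq:step}
gives the assumed bound for $i=j+1$. By induction it holds for all $i$. Consequently
\[
r^{2-n}\int_{B_r(x_0)^+}\abs{\nabla u}^2\lesssim(r/r_0)^{2\alpha}\cE_0
\qquad\text{for all }x_0\in B_{r_0}^+,\ r\leq r_0 ,
\]
and Morrey's lemma finishes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{t:small} contains the interior and strong anchoring estimates
\cite[Theorems~2.1 and~3.1]{CL}. For weak anchoring our right-hand side involves
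$\sup g$, as does the decay estimate \cite[Lemma~3.6]{CL}. The statement of
\cite[Theorem~3.4]{CL} has the rescaled surface energy of $u$ in its place. That
variant is not needed for convergence, and it fails at least for $n\geq4$.

To see this, take $W=\abs\xi^2$, $f=(1-\abs y^2)^2$ on $\R^2=\mathbb C$, and
$g=t^2G(x/t,(y-1)/t)$, with $0\leq G\in C_c^\infty$ and
$\partial_{y_2}G(\cdot,0)\not\equiv0$. Let $u$ be a minimizer in $B_1^+$ equal to
$1$ on the curved boundary. As $t\to0$, $\norm g_{C^2}$ stays bounded,
$\abs u\leq2$ by truncation, and the total energy is $O(t^{n+1})$. The variant
would give $\abs{u-1}\lesssim t^{(n+1)/2}$ in $B_{1/2}^+$. Then $u$ would improve
on the energy of the constant $1$ by at most $O(t^{n+(n+1)/2})$. But
$\exp(it^2\varphi(x/t))$, for suitable $\varphi\in C_c^\infty$, improves on it by a
positive multiple of $t^{n+2}$.
\end{rem}

\section{Uniform convergence}\label{s:conv}

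Condition \eqref{eq:close} does not ask for small energy. We can therefore use the
decay lemma itself to reach the threshold of Theorem~\ref{t:small}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $x_0\notin\mathcal S$, with $x_0\in\Omega$ for (i) and $x_0\in\partial\Omega$
for (ii) and (iii). After a translation, and after flattening the boundary if
necessary, $x_0=0$ and the $u_\ell$ are as in (I), (S) or (W) in $B_{2r_0}^+$ for
all small $r_0$, with $\beta_0$ bounded independently of $\ell$. Let
$z=u_\star(0)$. We first note that, for any $\sigma,\delta>0$ and fixed $r>0$,
\begin{equation}\label{eq:eventually}
\begin{gathered}
\abs{u_\star-z}\leq\sigma/2\ \text{ in }K_{2r}^+\\
\Longrightarrow\quad u_\ell(r\,\cdot)\text{ satisfies \eqref{eq:close} for all
large }\ell .
\end{gathered}
\end{equation}
Indeed, $K_{2r}^+\cap\{\abs{u_\ell-z}>\sigma\}$ has measure tending to $0$ by
Rellich's theorem, while $\nabla u_\ell$ is bounded in $L^2$.

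Next, the energies $E_{\e_\ell}(u_\ell)$ are bounded near $0$. In (ii) this follows
by comparing $u_\ell$ with $u_\star$, and in (iii) by comparing it with the constant
$z$. In (i) it is Lemma~\ref{l:bound}.

Fix $\alpha=1/4$ and take $\theta,\sigma,c$ from Step~1 above. Choose $r_0$ so small
that $\abs{u_\star-z}\leq\sigma/2$ in $B_{2r_0}^+$ and that the energies are bounded
there. In (ii) we then also have $\abs{u_b-z}\leq\sigma$ on $B_{2r_0}'$. Let
$\cE_\ell(r)$ be the quantity $\cE(r)$ for $u_\ell$, centred at $0$, and let
$s_j=\theta^jcr_0$. By \eqref{eq:eventually}, inequality \eqref{eq:step} holds at
each fixed radius $s_j$ for all large $\ell$. Hence
\[
\limsup_{\ell\to\infty}\cE_\ell(s_j)
\leq\theta^{2\alpha j}\limsup_{\ell\to\infty}\cE_\ell(s_0),
\]
and the right-hand side is less than $\delta_0^2$ for some $j$. For this $j$ and all
large $\ell$, Theorem~\ref{t:small} applies with $s_j$ in place of $r_0$. So the
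$u_\ell$ are eventually equicontinuous in $B_{s_j}^+$. Since they converge to
$u_\star$ in $L^2$, they converge uniformly there.
\end{proof}

\appendix

\section{Proof of the gluing lemma}\label{a:glue}

\begin{proof}[Proof of Lemma~\ref{l:glue}]
Extend $u$ and $w$ to $K_2$, by even reflection across $\partial\HH$ in the free
case and by $b$ in the Dirichlet case. Extend $\rho$ by even reflection, and fix
Borel representatives. Then $\norm\rho_{W^{1,1}(K_2)}\leq2\delta_1$, and the
function $e=\abs{\nabla u}^2+\abs{\nabla w}^2+\mu f(u)+\mu f(w)$ satisfies
\[
\int_{K_2}e\lesssim E(u;K_2^+)+E(w;K_2^+)+\beta .
\]
Fix $\kappa\leq\min\{\eta,1/20\}$ such that $1/\kappa$ is an odd integer. Then
$\partial K_1$ is a union of faces of the grid with cells
$\kappa([-1,1]^n+2j)$, $j\in\mathbb Z^n$.

\emph{Step 1: a deformation sending $\partial K_1$ into the edges of the grid.}
For $\xi\in[-1,1]^n$, let $m(\xi)$ be the second smallest of
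$\abs{\xi_1},\dots,\abs{\xi_n}$. For $t\in[0,1]$ with $\max\{m(\xi),t\}>0$, define
\[
\phi_i(\xi,t)=\frac{\xi_i}{\max\{\abs{\xi_i},m(\xi),t\}}-\xi_i,
\qquad i=1,\dots,n .
\]
Then $\abs{\phi_i}\leq1-t$ and $\abs{\nabla\phi}\lesssim1/\max\{m,t\}$. The values of
$\phi$ on opposite faces agree, so we may extend it $2\mathbb Z^n$-periodically in
$\xi$. At least $n-1$ coordinates of $\xi+\phi(\xi,0)$ are odd integers. Put
\[
d(x)=\big(\kappa-\big\vert\abs x_\infty-1\big\vert\big)_+,\qquad
\Psi(x)=x+\kappa\,\phi\Big(\frac x\kappa,1-\frac{d(x)}\kappa\Big)\pm2d(x)e_n ,
\]
with the sign $+$ in the free case and $-$ in the Dirichlet case. Then
\begin{equation}\label{eq:shift}
\abs{\Psi(x)-x}_\infty\leq3d(x),\qquad\pm(\Psi_n(x)-x_n)\geq d(x).
\end{equation}
In particular $\Psi$ is the identity outside the layer $A=\{d>0\}$. On
$\partial K_1$ we have $d=\kappa$, so $\Psi$ maps $\partial K_1$ into finitely many
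edges of the grid, all contained in $K_{3/2}$.

Write $\xi\in[-1,1]^n$ for the rescaled coordinate in a cell. Since $\partial K_1$
lies on faces of the grid, $1-d/\kappa\geq1-\abs\xi_\infty$. Thus
$\abs{\nabla\Psi}\lesssim1/\max\{m(\xi),1-\abs\xi_\infty\}$. If this maximum is at
most $s<1/2$, then two coordinates of $\xi$ are within $s$ of $0$ and a third is
within $s$ of $\pm1$. Such $\xi$ form a set of measure $O(s^3)$, so the bound on
$\nabla\Psi$ is square integrable in $\xi$. As $A$ meets $O(\kappa^{1-n})$ cells,
\begin{equation}\label{eq:Psi}
\int_A(1+\abs{\nabla\Psi}^2)\lesssim\kappa .
\end{equation}
Moreover $\Psi$ is bounded on $A$, and locally Lipschitz off a closed set of
codimension three. Hence $\Psi\in H^1(K_2)$.

\emph{Step 2: averaging over translations.} For $a\in K_{1/4}$, set
$\Psi_a(x)=a+\Psi(x-a)$, $A_a=a+A$ and $D_a=a+K_1$. Both $A_a$ and $\Psi_a(A_a)$ lie
in $K_{3/2}\setminus K_{1/2}$. Substitute $x=a+y$ and integrate in $a$ first. For
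every Borel function $F\geq0$ this gives, using \eqref{eq:Psi},
\begin{align}
\int_{K_{1/4}}\int_{A_a}F(\Psi_a)\,(1+\abs{\nabla\Psi_a}^2)\,dx\,da
&\lesssim\kappa\int_{K_2}F,\label{eq:avg1}\\
\int_{K_{1/4}}\int_{\partial D_a}F(\Psi_a)\,d\mathcal H^{n-1}\,da
&\lesssim\int_{K_2}F.\label{eq:avg2}
\end{align}
In particular, the preimage under $\Psi_a$ of a given null set is null, both in
$K_2$ and in $\partial D_a$, for a.e.\ $a$.

Take smooth $u_j$ with $\sum_j\norm{u_j-u}_{H^1(K_2)}^2<\infty$, and apply
\eqref{eq:avg1}--\eqref{eq:avg2} to
$F=\sum_j(\abs{u_j-u}^2+\abs{\nabla u_j-\nabla u}^2)$. For a.e.\ $a$ we find that
$u_j\circ\Psi_a\to u\circ\Psi_a$ in $H^1(K_2)$ and in $L^2(\partial D_a)$. So
$u\circ\Psi_a$ belongs to $H^1(K_2)$, obeys the chain rule, and has the pointwise
composition as its trace on $\partial D_a$. The same holds for $w$. Finally,
\begin{equation}\label{eq:avg3}
\int_{K_{1/4}}\norm{\rho\circ\Psi_a}_{L^\infty(\partial D_a)}\,da
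\leq C(\kappa)\norm\rho_{W^{1,1}(K_2)} .
\end{equation}
For smooth $\rho$ this follows by integrating in $a$ the inequality
$\sup_{a+I}\abs\rho\leq\int_{a+I}(\kappa^{-1}\abs\rho+\abs{\nabla\rho})$, for each of
the finitely many edges $I$. The general case follows by approximation, using
\eqref{eq:avg2} and Fatou's lemma.

Choose $\delta_1$ small in terms of $\kappa$. By \eqref{eq:avg1}, \eqref{eq:avg3} and
Chebyshev's inequality, we can fix $a$ outside all the exceptional null sets such
that, with $D=D_a$,
\begin{equation}\label{eq:gooda}
\rho\circ\Psi_a<1\ \text{ a.e.\ on }\partial D,\qquad
\int_{A_a}e(\Psi_a)\,(1+\abs{\nabla\Psi_a}^2)\lesssim\kappa\int_{K_2}e .
\end{equation}

\emph{Step 3: the competitor.} Define
\[
v=w\circ\Psi_a\ \text{ in }D,\qquad v=u\circ\Psi_a\ \text{ in }K_2\setminus D .
\]
Outside $A_a$, this map equals $w$ in $D$ and $u$ off $D$. So \eqref{eq:gooda} gives
the required energy bound, provided the two traces on $\partial D$ match. Also
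$\abs v\leq\max\{\norm u_\infty,M_0\}$ a.e.

In the free case $\Psi_a(\HH)\subset\HH$ by \eqref{eq:shift}. Thus $\Psi_a$ sends
almost every point of $\partial D\cap\HH$ into $\{\rho<1\}^+\setminus K_{1/2}$, where
$u=w$. The traces match there, and $v$ is the desired competitor.

In the Dirichlet case $u=w=b$ outside $\HH$. So the traces match on all of
$\partial D$, and $v\in H^1(K_2)$. Only the values on $K_2'$ need correcting, and we
may assume $K_2'\neq\emptyset$. Write $d_a=d(\cdot-a)$. By \eqref{eq:shift},
$v=b\circ\Psi_a$ in $\{x_n+\tau<d_a\}$, a set which contains
$K_2\setminus\overline\HH$. On $K_2^+$ define
\[
\widehat\Psi(x)=x+\min\Big\{1,\frac{x_n+\tau}{d_a(x)}\Big\}(\Psi_a(x)-x),
\qquad
\widehat v=v-b\circ\Psi_a+b\circ\widehat\Psi ,
\]
with $\widehat\Psi(x)=x$ where $d_a(x)=0$. By \eqref{eq:shift},
$\vert\nabla\widehat\Psi\vert\lesssim1+\abs{\nabla\Psi_a}$ and
$\vert\widehat\Psi(x)-x\vert\lesssim x_n+\tau$. Hence $\widehat v\in H^1(K_2^+)$ and
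$\widehat v=b$ on $K_2'$. The map $\widehat v$ differs from $v$ only in
$\{0<x_n+\tau<d_a\}\subset A_a$. There it equals $b\circ\widehat\Psi\in\N$, so its
energy on that set is $O(\kappa\beta)$ by \eqref{eq:Psi}. Thus $\widehat v$ is the
desired competitor.
\end{proof}

\section{A local energy bound}\label{a:bound}

\begin{lem}\label{l:bound}
Under the hypotheses of Theorem~\ref{t:main}\textup{(i)}, every
$x_0\in\Omega\setminus\mathcal S$ has a neighbourhood in which the energies
$E_{\e_\ell}(u_\ell)$ are bounded.
\end{lem}

\begin{proof}
Let $x_0=0$, $p_\ell=\e_\ell^{-2}f(u_\ell)$ and $\eta\in(0,1)$. Take $r>0$ small,
depending on $\eta$, and denote by $C_r$ constants independent of $\ell$. By
\eqref{eq:rescale} and \eqref{eq:eventually}, Lemma~\ref{l:decay} applies to
$u_\ell(r\,\cdot)$ for large $\ell$, with $\beta=0$. As $\nabla u_\ell$ is bounded in
$L^2$, it gives
\[
\int_{K_{r/4}}p_\ell\leq C_r+C\eta\int_{K_{2r}}p_\ell ,
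\]
with $C$ independent of $\eta$ and $r$.

For $X\in C_c^\infty(\Omega;\R^n)$, compare $u_\ell$ with
$u_\ell\circ(\mathrm{id}+tX)^{-1}$. Changing variables and differentiating at $t=0$
yields
$\abs{\int p_\ell\dv X}\lesssim\norm X_{C^1}\int_\Omega\abs{\nabla u_\ell}^2$. Let
$\varphi\in C_c^\infty(K_{3r};[0,1])$ equal $1$ on $K_{2r}$, and choose
\[
X(x)=\int_1^{12}s^{n-1}\varphi(sx)\,x\,ds,\qquad\text{so that}\quad
\dv X=12^n\varphi(12x)-\varphi(x).
\]
We obtain $\int_{K_{2r}}p_\ell\leq12^n\int_{K_{r/4}}p_\ell+C_r$. Each $p_\ell$ is
integrable, so if $12^nC\eta\leq1/2$ the two inequalities bound
$\int_{K_{2r}}p_\ell$.
\end{proof}

\end{document}
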